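\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wt}{wt}
\newcommand{\N}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\quot}{/\!\!/}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\parindent0pt
\parskip1ex
\title{\bf Covariants of the nilpotent cone:\\ toric degeneration and degrees of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U\subset B\subset\GL_n(\mathbf C)$ be the standard unipotent and Borel subgroups, acting on the nilpotent cone $\N$ by conjugation. For every $n$, we determine the leading monomials of the $U$-invariants: they are the lattice points of an explicit polyhedral cone. This gives generators and relations for the invariant ring, and degenerations of $\N\quot U$ and of all GIT-quotients of $\N$ by $B$ to normal toric varieties. No such degeneration of $\N\quot U$ exists for a simple Lie algebra of type other than $A$ or $B$. Finally, for every simple Lie algebra of rank $r$, we show that the largest degree of a minimal generator is $4^{r/5}$ up to a polynomial factor.
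\end{abstract}

\section{Introduction}
Describing the covariants of a square matrix is a classical problem of invariant theory. By Kostant's work \cite{Ko}, the search for generators reduces to the ring $\mathbf C[\N]^U$ of those functions on the nilpotent cone which are invariant under conjugation by upper unitriangular matrices. The Hilbert series of this ring is well understood \cite{Ko,LS}. Much less is known about its multiplication.

M. Boos \cite{Bo} proved that the ring is spanned by an infinite family of determinants and found a presentation for $n\leq 3$. She also constructed a dominant map from $\N\quot U$ to a toric variety of dimension $n-1$, and began the study of GIT-quotients by the Borel subgroup $B$. R. Tange and A. Dent \cite{Ta,DT} gave finite spanning sets for the individual weight spaces, and K. Vyatkina and A. Panov \cite{VP} described the field of $U$-invariants of an arbitrary matrix. Recently, J. Fei and M. Zhang \cite{FZ} related the degrees in a fixed weight space to the strings of a finite crystal. As far as we know, neither a presentation of the ring for general $n$ nor the growth of the degrees of its generators has been determined. We address both problems.

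Section \ref{back} collects the results that we use.

In Section \ref{trans}, a nilpotent matrix $N$ is regarded as the element $1+zN$ of a loop group. This idea is due to G. Lusztig \cite{Lu1}, and it makes the dual canonical basis of affine type $A$ available. The use of such bases for toric degenerations goes back to P. Caldero \cite{Ca}, and the interpretation of strings as leading exponents to K. Kaveh \cite{Kav} and to S. Fujita and S. Naito \cite{FN}.

In Section \ref{gen}, we restrict the $U$-invariants to strictly lower triangular matrices and show that their leading monomials are the lattice points of a cone given by explicit inequalities (Theorem \ref{main}). The Hilbert basis of this cone yields a finite generating set, and its binomial relations lift to a full set of relations.

In Section \ref{toric}, we deduce that $\N\quot U$ itself degenerates to a normal toric variety. The toric invariants of \cite{Bo} correspond to one face of the cone. We also show that the analogous statement is false for every simple Lie algebra that is not of type $A$ or $B$ (Theorem \ref{obstruction}).

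Section \ref{git} treats the GIT-quotients by $B$ for all $n$ and all characters. We describe the semi-stable locus and a toric degeneration of each quotient.

In Section \ref{degrees}, we study the least number $\beta$ such that the ring is generated in degrees at most $\beta$. For $n\times n$ matrices we prove
\[4^{\lfloor n/5\rfloor}\;\leq\;\beta\;\leq\;\frac{n^6}{32}\,4^{n/5},\]
and the same exponential rate holds for all simple Lie algebras (Theorem \ref{degthm}). Thus the covariants of a single matrix admit no polynomial degree bound, although its invariants are generated in degree at most $n$. The strategy of bounding extremal weights is that of H. Derksen and V. Makam \cite{DM}, who proved exponential upper and lower bounds for semi-invariants of quivers.

\section{Theoretical background}\label{back}
Throughout, $K=\mathbf C$ and $\mathbf N=\{0,1,2,\dots\}$.

\subsection{Covariants and quotients}\label{cov}
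Let $G$ be a simple group with Lie algebra $\g$, Borel subgroup $B=TU$ and positive roots $\Phi^+$. Let $\N\subset\g$ be the nilpotent cone and put
\[A=K[\N]^U,\qquad \N\quot U=\Spec A.\]
For $\g=\mathfrak{sl}_n$ we may use $\GL_n$ instead of $G$, and we write weights of $A$ as integer vectors with sum zero.

The algebra $A$ is finitely generated. It is graded by the degree, and also by the spaces
\[A_\lambda=\{f\in A\mid f(t.x)=\lambda(t)^{-1}f(x)\text{ for all }t\in T\},\]
where $\lambda$ runs through the dominant elements of the root lattice. Let $\n^-$ be the sum of the negative root spaces. As $\N=G.\n^-$, the set $U.\n^-$ is dense in $\N$, so restriction embeds $A$ into $K[\n^-]$. For $\GL_n$, this is evaluation on the generic normal form of \cite[Section 4]{Bo}. It follows that $\dim A\leq|\Phi^+|$ and that
\begin{equation}\label{degwt}
\text{if $A_\lambda$ is non-zero in degree $d$, then $\lambda$ is a sum of $d$ positive roots.}
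\end{equation}
In particular $d\leq\hgt\lambda$, where $\hgt$ denotes the height. The variety $\N$ has rational singularities \cite{He}, and therefore so does $\N\quot U$ \cite{Po}.

A point $x\in\N$ is \textit{$\lambda$-semi-stable} if $f(x)\neq0$ for some $k>0$ and some $f\in A_{k\lambda}$. The corresponding GIT-quotient is $\N\quot_\lambda B=\Proj\bigoplus_{k\geq0}A_{k\lambda}$.

\subsection{Leading monomials and degenerations}\label{sagbi}
A \textit{degeneration} of $\Spec A$ is given by a finitely generated, flat, $\mathbf N$-graded $K[t]$-algebra $R$ with $R_0=K[t]$ and $R[t^{-1}]\cong A[t,t^{-1}]$ over $K[t,t^{-1}]$. Its \textit{special fibre} is $\Spec R/tR$.

Let $A$ be a graded subalgebra of a polynomial ring with a monomial order. Suppose that the leading exponents of its non-zero elements form a finitely generated semigroup $\Sigma$. We use the following facts from \cite{CHV}. Any elements whose leading exponents generate $\Sigma$ generate $A$; they are called a \textit{SAGBI basis}. A generating set of binomial relations of $K[\Sigma]$ lifts, by successive cancellation of leading terms, to a generating set of relations of $A$. Finally, there is a degeneration of $\Spec A$ with special fibre $\Spec K[\Sigma]$. It respects every grading of $A$ for which the variables are homogeneous.

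\subsection{The dual canonical basis}\label{canon}
Let $n\geq3$. We extend the matrix units $E_{i,j}$ to all integer indices by the rule $E_{i-n,j}=E_{i,j+n}=zE_{i,j}$. Consider the pro-unipotent group
\[\hat U=\{g\in\SL_n(K[[z]])\mid g(0)\in U\}.\]
Its simple root subgroups are $u_p(t)=1+tE_{-p,1-p}$. They depend only on $p$ modulo $n$, and $u_1,\dots,u_{n-1}$ generate $U$. The Cartan matrix $(c_{pq})$ is of type $A_{n-1}^{(1)}$.

The ring $K[\hat U]$ has the dual canonical basis $\mathbf B$. It consists of weight vectors and has non-negative integral structure constants \cite{Lu2}. We need three further properties.

\textbf{(B1)} (See \cite[Section 5]{Ka1}.) For $b\in\mathbf B$, put
\[\varepsilon_p(b)=\deg_t b(u_p(t)g),\qquad \varepsilon^*_p(b)=\deg_t b(gu_p(t)).\]
The top coefficient of $b(u_p(t)g)$, as a function of $g$, again belongs to $\mathbf B$. The left $u_p$-invariant functions are spanned by the $b$ with $\varepsilon_p(b)=0$, and the right $u_p$-invariant ones by the $b$ with $\varepsilon_p^*(b)=0$.

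Put $b_1=b$ and, recursively, let $a_p=\varepsilon_p(b_p)$ and let $b_{p+1}$ be the top coefficient of $b_p(u_p(t)g)$. Then $b_p=1$ for large $p$. The sequence $a=(a_1,a_2,\dots)$ is the \textit{string} of $b$, and it determines $b$.

\textbf{(B2)} (See \cite[Section 2]{Ka2} and \cite[Section 2]{NZ}.) For a finitely supported integer sequence $a$, put
\[\sigma_p(a)=a_p+\sum_{q>p}c_{pq}a_q.\]
Fix a residue $i$ modulo $n$, and consider the indices $p\equiv i$ at which $\sigma_p(a)$ is maximal. The operator $\tilde f_i$ adds $1$ to $a_p$ at the smallest such index. If the maximum is positive, then $\tilde e_i$ subtracts $1$ at the largest such index, and $\tilde f_i\tilde e_ia=a$. The strings are exactly the sequences obtained from $0$ by applying operators $\tilde f_i$. If $a$ is the string of $b$, then $\varepsilon_i^*(b)=\max_{p\equiv i}\sigma_p(a)$.

\textbf{(B3)} (See \cite[Proposition 3.2.5]{Ka2}.) If the string of $b$ is not supported in $\{1,\dots,l\}$, then $b$ vanishes on all products $u_1(t_1)\cdots u_l(t_l)$. This uses that the word $(1,2,\dots,l)$, read modulo $n$, is reduced \cite{Sp}.

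\section{Translation to the loop group}\label{trans}
In this section and the next, $\g=\mathfrak{sl}_n$ with $n\geq3$. For $n=2$ one has $A=K[N_{2,1}]$, see \cite{Bo}.

We first describe the strings by inequalities. A \textit{Young diagram} $\pi$ is a finite order ideal of $\mathbf N^2$. We assign to the box $c=(i,j)\in\mathbf N^2$ the \textit{position} $p(c)=1+i+j(n-1)$, and define
\[\ell_\pi(a)=\sum_{c\text{ addable to }\pi}a_{p(c)}\;-\sum_{c\text{ removable from }\pi}a_{p(c)+n}.\]
The next lemma is an instance of the polyhedral realizations of T. Nakashima and A. Zelevinsky \cite{NZ}; descriptions by Young diagrams also occur in \cite{Kan}. We include their argument in the form that we need.

\begin{lemma}\label{strings}
A finitely supported integer sequence $a$ is a string if and only if $\ell_\pi(a)\geq0$ for all Young diagrams $\pi$.
\end{lemma}
\begin{proof}
Put
\[\delta_p=\sigma_p-\sigma_{p+n}=a_p-a_{p+1}-a_{p+n-1}+a_{p+n}.\]
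Adding one box at a time shows that $\ell_\pi=a_1-\sum_{c\in\pi}\delta_{p(c)}$. Let $\Xi$ be the set of sequences satisfying the inequalities, and let $a\in\Xi$.

Suppose that $\tilde f_i$ changes $a_p$, and that $a_p$ has the coefficient $-k<0$ in $\ell_\pi$. Then we can remove $k$ boxes of position $p-n$ from $\pi$ and obtain a diagram $\pi'$. The minimality of $p$ gives $\delta_{p-n}(a)\leq-1$. Hence $\ell_\pi(a)=\ell_{\pi'}(a)-k\delta_{p-n}(a)\geq k$. This proves $\tilde f_ia\in\Xi$, so all strings lie in $\Xi$.

Suppose that $\tilde e_i$ changes $a_p$, and that $a_p$ has the coefficient $k>0$ in $\ell_\pi$. Then we can add $k$ boxes of position $p$ to $\pi$, and $\delta_p(a)\geq1$. Again $\ell_\pi(a)\geq k$, so $\tilde e_ia\in\Xi$.

The rectangle $\{i<p-1,\ j<M\}$ with $M$ large gives the inequality $a_p\geq0$. If $a\neq0$ and $p$ is the last index in its support, then $\sigma_p(a)>0$, so $\tilde e_pa$ is defined. By induction on $\sum a_q$ it is a string. Therefore $a=\tilde f_p\tilde e_pa$ is a string.
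\end{proof}

We cut each sequence into \textit{blocks} of length $n-1$ by writing
\[a_{j,i}=a_{j(n-1)+i}\qquad(j\geq0,\ 1\leq i\leq n-1).\]
Let $U_j\subset\hat U$ be the group of matrices $1+\sum t_{k,l}E_{k,l}$, summed over $j-n<k<l\leq j$. Each $U_j$ is isomorphic to $U$, and $U_0=U_n=U$. Inside $U_j$, consider the matrices
\[X_j(t)=\prod_{i=1}^{n-1}u_{j(n-1)+i}(t_i)=1+\sum_{i=1}^{n-1}t_iE_{j-i,j-i+1},\qquad C_j(y)=1+\sum_{i=1}^{n-1}y_iE_{j-i,j}.\]
The product is taken in increasing order of $i$. We order the monomials $y^\mu$ lexicographically by their \textit{tail sums} $(\mu_i+\dots+\mu_{n-1})_{1\leq i\leq n-1}$.

\begin{lemma}\label{column}
Let $0\neq F\in K[\hat U]$ be left $U_{j-1}$-invariant, and let $t^aF'(g)$ be the lexicographically highest term of $F(X_j(t)g)$. Then the leading term of $F(C_j(y)g)$ is $\pm y^\mu F'(g)$, where $\mu$ has the tail sums $a$. Moreover, $F'$ is left $U_j$-invariant.
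\end{lemma}
\begin{proof}
We have $X_j(t)=u\,C_j(y)$, where $u\in U_{j-1}\cap U_j$ and $y_i=(-1)^{i-1}t_1\cdots t_i$. This gives the first claim.

The group $U_j$ is generated by the matrices $C_j(y')$ and by the elements $u\in U_{j-1}\cap U_j$. For these,
\[F(C_j(y)C_j(y')g)=F(C_j(y+y')g),\qquad F(C_j(y)ug)=F(C_j(u^{-1}y)g).\]
Both substitutions add to $y_i$ a linear combination of $1,y_1,\dots,y_{i-1}$, and these monomials are smaller than $y_i$. So the leading coefficient does not change.
\end{proof}

Let $\mathbf B_0$ be the set of those $b\in\mathbf B$ which are left and right $U$-invariant and whose strings are supported in the blocks $0,\dots,n-1$. For $N\in\N$ we have $\det(1+zN)=1$, so we may define
\[f_b(N)=b(1+zN).\]

\begin{lemma}\label{span}
The functions $f_b$ with $b\in\mathbf B_0$ span $A$. If $b\in\mathbf B\setminus\mathbf B_0$ is left and right $U$-invariant, then $f_b=0$.
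\end{lemma}
\begin{proof}
If $b$ is left and right $U$-invariant, then $f_b\in A$. Conversely, by complete reducibility each $f\in A$ extends to some $\tilde f\in K[\mathfrak{gl}_n]^U$. The function
\[F(g_0+zg_1+\cdots)=\tilde f(g_1g_0^{-1})\]
on $\hat U$ is left and right $U$-invariant and satisfies $F(1+zN)=f(N)$. By (B1), it is a linear combination of left and right $U$-invariant elements of $\mathbf B$. It therefore suffices to prove the second claim.

For $b$ as in that claim, (B3) shows that $b$ vanishes on $X_0\cdots X_{n-1}U_n$, where $X_j$ stands for the set of all $X_j(t)$. The set $X_j(U_j\cap U_{j+1})$ is dense in $U_j$, because $(1,\dots,n-1)(1,\dots,n-2)\cdots(1)$ is a reduced word for the longest permutation. Replacing $X_j$ by $U_j$ for $j=n-1,\dots,0$ in turn, we see that $b$ vanishes on $U_0U_1\cdots U_n$.

Now let $N=(x_{k,j})$ be strictly lower triangular. Then
\begin{equation}\label{factor}
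1+zN=C_1(y_1)\cdots C_{n-1}(y_{n-1}),\qquad
y_{j,i}=\begin{cases}x_{j+n-i,\,j},&\text{if }i\geq j;\\0,&\text{if }i<j.\end{cases}
\end{equation}
So $f_b$ vanishes on $\n^-$, and hence on $\N$.
\end{proof}

\section{Generation of the $U$-invariant ring}\label{gen}
We write the monomials of $K[\n^-]$ as $x^m=\prod_{k>j}x_{k,j}^{m_{k,j}}$. It is convenient to put
\[m_{k,k}=-\sum_{i>k}m_{i,k}\qquad(1\leq k\leq n),\]
and $m_{k,j}=0$ whenever $j=0$ or $k>n$. Define a sequence $a(m)$ by
\[a(m)_{j,i}=m_{j+1,j}+m_{j+2,j}+\dots+m_{j+n-i,j}.\]
We order the monomials lexicographically by $a(m)$. In other words, the columns are compared one after the other, each in the degree reverse lexicographic order with $x_{j+1,j}>\dots>x_{n,j}$.

\begin{definition}
Let $\Sigma_n$ be the set of all $(m_{k,j})_{1\leq j<k\leq n}$ with entries in $\mathbf N$ such that
\begin{align}
&\sum_{i=j}^{k}m_{k,i}\;\leq\sum_{i=j+1}^{k+1}m_{k+1,i}&&\text{for }0\leq j<k<n,\tag{I}\\
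&\ell_\pi(a(m))\geq0&&\text{for all Young diagrams }\pi.\tag{II}
\end{align}
\end{definition}

The sequence $a(m)$ is supported in $\{1,\dots,n(n-1)\}$. By the formula $\ell_\pi=a_1-\sum\delta_{p(c)}$, boxes of larger position do not contribute to (II). So there are only finitely many inequalities, and $\Sigma_n$ is the set of lattice points of a rational polyhedral cone.

\begin{theorem}\label{main}
The leading monomials of the non-zero elements of $K[\N]^U\subset K[\n^-]$ are exactly the $x^m$ with $m\in\Sigma_n$.

More precisely, for each $m\in\Sigma_n$ there is a unique $b\in\mathbf B$ with string $a(m)$, and $f_m:=f_b$ is a $U$-invariant with leading term $\pm x^m$. It is homogeneous of degree $\sum_{k>j}m_{k,j}$ and of weight $\wt(m)=\sum_{k>j}m_{k,j}(\epsilon_j-\epsilon_k)$. The $f_m$ form a basis of $K[\N]^U$ with non-negative integral structure constants.
\end{theorem}
\begin{proof}
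\textit{Left invariance.} An element $b\in\mathbf B$ with string $a$ is left $U$-invariant if and only if block $0$ of $a$ vanishes. Assume that this holds and that $a$ is supported in the blocks $0,\dots,n-1$.

Apply Lemma \ref{column} for $j=1,\dots,n-1$ in turn. By (B1), the highest terms that occur have the blocks of $a$ as exponents, and the last coefficient is the constant function $1$. Hence
\begin{equation}\label{lead}
b\bigl(C_1(y_1)\cdots C_{n-1}(y_{n-1})\bigr)=\pm\prod_{j,i}y_{j,i}^{\mu_{j,i}}+\text{lower terms},
\end{equation}
where $\mu_{j,i}\geq0$ and $a_{j,i}=\mu_{j,i}+\dots+\mu_{j,n-1}$. We put $\mu_{0,i}=0$.

\textit{Right invariance.} By (B2), $b$ is right $U$-invariant if and only if $\sigma_p(a)\leq0$ for all $p\not\equiv0$. In block notation, this means $\sigma_{j,i}\leq0$ for all $j\leq n-1$ and $i\neq j$. Put
\[D_p=\sum_{s\geq0}(a_{p+sn}-a_{p+1+sn}).\]
Since $\sigma_p=\sum_{s\geq0}\delta_{p+sn}$, we have $\sigma_{j,i}=D_{j,i}-D_{j+1,i}$.

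For $i<j$ we find
\[D_{j,i}=\mu_{j,i}+\mu_{j+1,i+1}+\dots+\mu_{n-1,\,i+n-1-j},\]
and $D_{n,i}=0$. So the conditions with $i<j$ hold if and only if $\mu_{j,i}=0$ for all $i<j$. This says that $a=a(m)$, where $m_{j+n-i,j}=\mu_{j,i}$ for $i\geq j$.

Assume that $a=a(m)$, let $i\geq j$, and put $k=j+n-i$. The successive summands of $D_{j,i}$ are $m_{k,j},m_{k,j+1},\dots$, up to the end of block $k-1$, where the summand is $m_{k,k-1}-a_{k,1}=m_{k,k-1}+m_{k,k}$. The remaining summands add up to $D_{k+1,1}=0$. Thus
\[D_{j,i}=m_{k,j}+\dots+m_{k,k},\]
and the conditions with $i>j$ are the inequalities (I).

\textit{Conclusion.} Together with Lemma \ref{strings}, this shows that the strings of the elements of $\mathbf B_0$ are exactly the $a(m)$ with $m\in\Sigma_n$. The leading term in \eqref{lead} involves no variable $y_{j,i}$ with $i<j$. It therefore survives the substitution \eqref{factor} and becomes the leading term $\pm x^m$ of $f_m$.

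So the $f_m$ are linearly independent, and they span $A$ by Lemma \ref{span}. They are homogeneous because $\mathbf B$ consists of weight vectors. By Lemma \ref{span}, their structure constants are among those of $\mathbf B$.
\end{proof}

By Gordan's lemma, $\Sigma_n$ has a finite minimal generating set $\mathcal H_n$, its Hilbert basis. Section \ref{sagbi} now gives a presentation of the ring.

\begin{corollary}
The $f_m$ with $m\in\mathcal H_n$ form a finite SAGBI basis of $K[\N]^U$; in particular, they generate this ring. Their ideal of relations is generated by lifts of any generating set of binomial relations of $K[\Sigma_n]$.
\end{corollary}

We do not claim that this generating set of $K[\N]^U$ is minimal.

\begin{example}
Let $n=3$. Inequality (I) for $(j,k)=(1,2)$ reads $m_{2,1}\leq2m_{3,2}$. The diagram $\{(0,0),(1,0),(2,0),(0,1)\}$ gives $2a_4+a_5-2a_6\geq0$, that is, $m_{3,2}\leq2m_{2,1}$. The other inequalities follow from these two. The Hilbert basis corresponds to the monomials
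\[x_{3,1},\qquad x_{2,1}x_{3,2},\qquad x_{2,1}^2x_{3,2},\qquad x_{2,1}x_{3,2}^2.\]
We recover the four generators and the cubic relation found in \cite[Section 6.1]{Bo}.
\end{example}

\begin{example}
Let $n=4$ and write $(p,q,r,u,v,w)=(m_{2,1},m_{3,2},m_{4,3},m_{3,1},m_{4,2},m_{4,1})$. Then $\Sigma_4\subset\mathbf N^6$ is given by
\begin{align*}
&\text{(I)}&& q\leq2r,\quad q+u\leq2r+v,\quad p+r\leq2q+v,\\
&\text{(II)}&& q\leq2p,\quad q+v\leq2p+u,\quad r\leq p+q,\quad 2r\leq3q.
\end{align*}
For instance, the leading monomials of weight $(1,0,0,-1)$ are $x_{4,1}$, $x_{2,1}x_{4,2}$ and $x_{2,1}x_{3,2}x_{4,3}$. They belong to the lower left entries of $N$, $N^2$ and $N^3$.
\end{example}

\section{About toric degenerations of the $U$-quotient}\label{toric}
Theorem \ref{main} and Section \ref{sagbi} have the following geometric consequence.

\begin{corollary}\label{degeneration}
For $\g=\mathfrak{sl}_n$, the variety $\N\quot U$ degenerates to the normal toric variety $\Spec K[\Sigma_n]$. The degeneration respects both the degree and the weight.
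\end{corollary}

In \cite[Section 6.2]{Bo}, an invariant is called toric if its restriction to $\n^-$ depends only on the subdiagonal entries. Let $m\in\Sigma_n$ be supported on the subdiagonal. Then $x^m$ is the only monomial of its degree and weight, so $f_m$ restricts to $\pm x^m$. Hence the invariants with this property form the semigroup algebra of a face of $\Sigma_n$.

It is natural to ask for an analogue of Corollary \ref{degeneration} in the other Lie types. In most of them, the subregular singularity rules this out.

\begin{theorem}\label{obstruction}
Let $\g$ be of type $C_r$ $(r\geq3)$, $D_r$ $(r\geq4)$, $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$. Then $\N\quot U$ has no degeneration to a normal toric variety.
\end{theorem}
\begin{proof}
The subregular orbit $\mathcal O$ has codimension two in $\N$, and it is dense in the set of non-regular nilpotent elements. Along $\mathcal O$, the variety $\N$ is analytically the product of a smooth germ and a Kleinian singularity. For the listed algebras this singularity is of type $D$ or $E$ \cite{Sl}, so it is not a cyclic quotient singularity.

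\textit{The singularity survives in the quotient.} Let $\rho$ be the half-sum of the positive roots. Let $v$ and $v^*$ be highest weight vectors of the simple module of highest weight $\rho$ and of its dual. The function $f(x)=\langle v^*,\exp(x)v\rangle$ lies in $A_{2\rho}$, and $f(x)\neq0$ if and only if $\exp(x)\in Bw_0B$.

Write $w_0=s_{\beta_1}\cdots s_{\beta_k}$ with strongly orthogonal positive roots $\beta_i$ (Kostant's cascade), and put $x_0=\sum e_{-\beta_i}$. The corresponding rank one subgroups commute, so $\exp(x_0)\in Bw_0B$. The element $x_0$ lies in an $\mathfrak{sl}_2$-triple with semisimple element $h=\sum\beta_i^\vee$. For each root $\alpha$, Bessel's inequality gives
\[|\alpha(h)|\leq\sum_i\langle\alpha,\beta_i^\vee\rangle\langle\beta_i,\alpha^\vee\rangle\leq4.\]
For a regular nilpotent element, the largest such eigenvalue is twice the height of the highest root, which exceeds $4$. So $x_0$ is not regular, and $\N_f=\{f\neq0\}$ meets $\mathcal O$.

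Since the weight of $f$ is regular, the local structure theorem \cite{BLV} gives a $U$-equivariant isomorphism $\N_f\cong U\times\Spec A_f$. Thus $\N_f$ is an open subset of $X=U\times\N\quot U$.

\textit{Reduction to surfaces.} Suppose that $\N\quot U$ degenerates to a normal toric variety. As $U$ is an affine space, $X$ then has a degeneration $\mathcal X\subset\mathbf A^M\times\mathbf A^1$ with normal toric special fibre $X_0$. Let $D=\dim X$, and let $S\subset\mathcal X$ be the closure of $(\mathcal O\cap\N_f)\times(\mathbf A^1\setminus\{0\})$.

Over $\mathbf A^1\setminus\{0\}$, the set $S$ is a component of the singular locus. It is therefore stable under the $K^*$-action given by the grading, and so contains the vertex of every fibre. Hence $S\cap X_0$ is non-empty, of dimension $D-2$.

Choose a point $p\in S\cap X_0$ outside the torus orbits of codimension at least three. Near $p$, the variety $X_0$ is the product of a normal toric surface and a smooth germ. So a general affine subspace $L\subset\mathbf A^M$ of codimension $D-2$ through $p$ cuts $X_0$ in a cyclic quotient surface singularity, possibly a smooth point. Since $X_0$ is Cohen--Macaulay, the intersections of nearby fibres with nearby subspaces form a flat deformation of this surface germ.

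Among them are general sections through points of $\mathcal O\cap\N_f$ arbitrarily close to $p$, and these have singularities of type $D$ or $E$. But by a theorem of J. Koll\'ar and N. Shepherd-Barron \cite[Section 7]{KSB}, all singularities in a small deformation of a cyclic quotient surface singularity are again cyclic quotient singularities. This is a contradiction.
\end{proof}

The argument does not decide type $B$, and it does not exclude non-normal toric degenerations.

\section{GIT-quotients for the Borel action}\label{git}
Let $\g=\mathfrak{sl}_n$ and $V=K^n$, and let $F_1\subset\dots\subset F_{n-1}$ be the standard flag. Fix a dominant weight $0\neq\lambda\in\mathbf Z^n$ with sum zero, and put $\kappa_j=\lambda_j-\lambda_{j+1}$ and $q=-\lambda_n$. For a subspace $W\subseteq V$, define
\[\deg W=\sum_{j=1}^{n-1}\kappa_j\dim(W\cap F_j)-q\dim W.\]
If $W$ is spanned by basis vectors, then $\deg W$ is the sum of the corresponding $\lambda_i$. In particular $\deg V=0$.

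For $k>0$, let $\mathcal P$ be a matrix with $kq$ rows and $k\sum\kappa_j$ columns, whose entries are polynomials of degree less than $n$ in one variable. Substituting $N$ gives a linear map
\[\mathcal P(N)\colon\ \bigoplus_jF_j^{\,k\kappa_j}\longrightarrow V^{kq}\]
between spaces of equal dimension. Its determinant $f^{\mathcal P}$ lies in $A_{k\lambda}$. It is one of the semi-invariants of \cite[Section 5]{Bo}.

The equivalence of the first two conditions below is a case of A. King's criterion \cite{Ki}. For Section \ref{degrees} it is essential that the bound in the third condition does not depend on $\lambda$. We prove it by the dimension count of Faltings and Le Potier, which was carried over to quivers in \cite{BDF}.

\begin{proposition}\label{semistable}
The following conditions on $N\in\N$ are equivalent:
\begin{enumerate}
\item $N$ is $\lambda$-semi-stable;
\item $\deg W\leq0$ for every $N$-stable subspace $W$;
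\item for every $k\geq\lfloor n^2/4\rfloor$, there is a determinant $f^{\mathcal P}\in A_{k\lambda}$ with $f^{\mathcal P}(N)\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly 3 implies 1.

\textit{Condition 1 implies 2.} Let $f\in A_{k\lambda}$ with $f(N)\neq0$, and let $W$ be $N$-stable. After conjugating by an element of $U$, we may assume that $W$ is spanned by basis vectors. Let $\gamma(t)$ multiply these vectors by $t$ and fix the other basis vectors. Then $\gamma(t).N$ has a limit as $t\to0$, and $f(\gamma(t).N)=t^{-k\deg W}f(N)$. Hence $\deg W\leq0$.

\textit{Condition 2 implies 3.} We allow any space $V$ of dimension at most $n$, with a nilpotent operator $N$ and arbitrary subspaces $F_j$, such that $\deg V=0$ and condition 2 holds. We show by induction on $\dim V$ that $\mathcal P(N)$ is bijective for general $\mathcal P$.

Suppose that some $N$-stable subspace $0\neq W\neq V$ has degree zero. Then $W$ and $V/W$, with the induced subspaces, satisfy the same hypotheses. A general $\mathcal P$ gives a bijection for both of them, and therefore for $V$. So we may assume that $\deg W\leq-1$ for all $N$-stable $0\neq W\neq V$.

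Let $\mathbf M$ be the vector space of all matrices $\mathcal P$. Consider the variety $Z$ of pairs $(\xi,\mathcal P)$ with $0\neq\xi=(\xi_i)\in(V^*)^{kq}$ and $\xi\circ\mathcal P(N)=0$. Given $\xi$, let $W$ be the common kernel of all forms $\xi_iN^s$. It is $N$-stable, of some codimension $e\geq1$.

As one column $(P_i)$ of $\mathcal P$ varies, the form $\sum_i\xi_iP_i(N)$ runs through all of $(V/W)^*$. So the number of independent linear conditions that $\xi$ imposes on $\mathcal P$ is
\[k\sum_j\kappa_j\dim F_j/(F_j\cap W)=kqe-k\deg W.\]
The $\xi$ with given values of $e$ and $\deg W$ form a set of dimension at most $e\dim W+kqe$. The corresponding part of $Z$ thus has dimension at most
\[\dim\mathbf M+e\dim W+k\deg W\leq\dim\mathbf M.\]
The non-empty fibres of $Z\to\mathbf M$ have positive dimension, since $\xi$ can be scaled. Therefore this map is not dominant.
\end{proof}

Taking the weights in $\mathbf N\lambda$ in Corollary \ref{degeneration}, we obtain a toric degeneration of each quotient.

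\begin{corollary}
The GIT-quotient $\N\quot_\lambda B$ degenerates flatly to the normal projective toric variety of the rational polytope $\{m\in\mathbf R_{\geq0}\Sigma_n\mid\wt(m)=\lambda\}$.
\end{corollary}

\begin{example}
Let $n=3$ and $\lambda=(1,0,-1)$. Then $N$ is semi-stable if and only if it preserves neither $F_1$ nor $F_2$. The polytope is a segment, in agreement with the quotient $\mathbf P^1$ found in \cite[Section 7]{Bo}.
\end{example}

We also need the criterion for $\g=\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$ of rank $r$. Let $\lambda\in\mathbf Z^r$ be dominant. Assign the value $\pm\lambda_i$ to the basis vector of weight $\pm\epsilon_i$, and the value $0$ to the basis vector of weight zero, if there is one. This defines a weight $\tilde\lambda$ of $\GL(V)$ which restricts to $2\lambda$. It is dominant for some Borel subgroup containing $B$.

\begin{lemma}\label{classical}
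A nilpotent element $x\in\g$ is $\lambda$-semi-stable if and only if it is $\tilde\lambda$-semi-stable as an element of $\mathfrak{sl}(V)$. In this case, some element of $A_{2k\lambda}$ with $k=\lfloor(\dim V)^2/4\rfloor$ is non-zero at $x$.
\end{lemma}
\begin{proof}
Let $x$ be $\lambda$-semi-stable and let $W$ be $x$-stable. If $W$ is isotropic, then $\deg W\leq0$ by the first argument in the proof above; now $\gamma(t)$ acts by $t$ on $W$ and by $t^{-1}$ on the dual basis vectors. For arbitrary $W$, the self-duality of $\tilde\lambda$ gives $\deg W^\perp=\deg W$. Hence
\[2\deg W\leq\deg(W\cap W^\perp)+\deg(W+W^\perp)=2\deg(W\cap W^\perp)\leq0.\]
So $x$ is $\tilde\lambda$-semi-stable. The remaining claims follow by restricting the determinants of Proposition \ref{semistable}.
\end{proof}

\section{Degrees of the generating invariants}\label{degrees}
For a simple Lie algebra $\g$, let $\beta(\g)$ be the least integer such that $A=K[\N]^U$ is generated in degrees at most $\beta(\g)$. For classical $\g$, we write weights as vectors in $\mathbf Q^s$, where $s=n$ for $\mathfrak{sl}_n$ and $s$ is the rank otherwise.

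The constant $4^{1/5}$ comes from the following estimate. It is close to a bound for permanents in \cite{DEHS}.

\begin{lemma}\label{kernel}
Let $M$ be an integer matrix with one-dimensional kernel, and suppose that the absolute values of its entries add up to at most $s$. Then the kernel is spanned by an integer vector with entries of absolute value at most $4^{s/5}$.
\end{lemma}
\begin{proof}
Delete the columns at which the kernel vanishes, and then keep a basis of the rows. The kernel of the remaining matrix is spanned by the vector of signed maximal minors, and all entries of this vector are non-zero. Let $w_j$ be the sum of the absolute values in row $j$.

Consider a set $R$ of rows and a set $C$ of columns with $|R|=|C|\geq1$. Some row in $R$ has a non-zero entry outside $C$. Otherwise $M_{R,C}$ would be invertible and the kernel would vanish on $C$. Expanding along such a row and using induction, we obtain
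\[|\det M_{R,C}|\leq\prod_{j\in R}(w_j-1).\]
Finally, $w-1\leq4^{w/5}$ for every positive integer $w$.
\end{proof}

\begin{lemma}\label{ray}
Let $\g$ be classical, and let $y\in\N\quot U$ have a one-dimensional $T$-orbit. Then there are a dominant weight $0\neq\lambda\in\mathbf Z^s$ with all $|\lambda_i|\leq4^{s/5}$ and a $\lambda$-semi-stable point $x\in\N$, such that $f(y)=f(x)$ for all $f\in\bigoplus_kA_{k\lambda}$.
\end{lemma}
\begin{proof}
Take $G$ simply connected. The variety $G\quot U$ lies in the sum of the fundamental representations. Its $G$-orbits are represented by the sums $v_J=\sum_{j\in J}v_j$ of highest weight vectors. We have
\[\N\quot U=(\N\times G\quot U)\quot G,\]
where $T$ acts by scaling the fundamental representations. The closed $G$-orbit over $y$ contains a point $(x,v_J)$. Let $E_J$ be the rational span of the fundamental weights indexed by $J$. For $f\in A_\nu$, we have $f(y)=f(x)$ if $\nu\in E_J$, and $f(y)=0$ otherwise.

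Choose $\nu\neq0$ and $f\in A_\nu$ with $f(y)\neq0$. The connected stabilizer of $y$ in $T$ is $T'=(\ker\nu)^\circ$, and it preserves the closed orbit. So the stabilizer of $(x,v_J)$ in $G\times T'$ maps onto $T'$, and so does a maximal torus $\tilde S$ of this stabilizer.

The image $S$ of $\tilde S$ in $G$ lies in the parabolic subgroup $P$ which stabilizes the lines $Kv_j$ for $j\in J$. The derived group of $P$ fixes $v_J$. After conjugating by one of its elements, we may assume that $S\subseteq T$. Let $\Psi$ be the set of roots which are trivial on $S$. We claim that
\[E_J\cap\mathbf Q\Psi=\mathbf Q\nu.\]
Since $S$ fixes $x$, so does the common kernel of the roots in $\Psi$. As $f(x)\neq0$, this gives $\nu\in E_J\cap\mathbf Q\Psi$. Conversely, let $\nu'$ be a character in $E_J\cap\mathbf Z\Psi$. For $(g,t)\in\tilde S$, the actions of $g$ and $t$ on $v_J$ cancel, so $\nu'(g)=1$ implies $\nu'(t)=1$. Thus $\nu'$ is trivial on $T'$, which proves the claim.

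Both $E_J$ and $\Psi^\perp$ are cut out by root hyperplanes. (In type $A$ we take these intersections in $\mathbf Q^n$, which does not change $E_J\cap\mathbf Q\Psi$.) So each of them has a basis of vectors with entries $0,\pm1$ and pairwise disjoint supports. Let $M$ be the matrix of scalar products between the two bases. The absolute values of its entries add up to at most $s$, and its kernel is $E_J\cap\mathbf Q\Psi$. Lemma \ref{kernel} provides a positive multiple $\lambda$ of $\nu$ with the required properties.
\end{proof}

The general bound of H. Derksen \cite{De} is quadratic in the degrees needed to define the null cone, and would square the exponential rate. We use instead the following consequence of the Brian\c con--Skoda theorem. Arguments of this kind are known from tight closure theory \cite{Sm}.

\begin{lemma}\label{skoda}
Let $R$ be a finitely generated $\mathbf N$-graded domain of dimension $d\geq1$, with $R_0=K$ and with rational singularities. If the homogeneous elements of degrees $1,\dots,\tau$ have no common zero except the vertex, then $R$ is generated in degrees at most $d\tau$.
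\end{lemma}
\begin{proof}
Let $R'$ be the subalgebra and $\mathfrak a$ the ideal generated by these elements. Then $R$ is finite over $R'$. A homogeneous element $f$ of degree greater than $d\tau$ satisfies a homogeneous equation
\[f^k+p_1f^{k-1}+\dots+p_k=0,\qquad p_i\in R'.\]
Comparing degrees gives $p_i\in\mathfrak a^{id}$, so $f$ is integral over $\mathfrak a^d$. In a local ring of dimension $d$ with rational singularities, the integral closure of $\mathfrak a^d$ is contained in $\mathfrak a$ \cite[Theorem 2.1]{LT}. As $\mathfrak a$ is primary to the vertex, we conclude that $f\in\mathfrak a$. Hence $f$ is a polynomial in elements of smaller degree.
\end{proof}

\begin{theorem}\label{degthm}
For all $n\geq2$,
\[4^{\lfloor n/5\rfloor}\leq\beta(\mathfrak{sl}_n)\leq\frac{n^6}{32}\,4^{n/5}.\]
There are absolute constants $c,C>0$ such that every simple Lie algebra $\g$ of rank $r$ satisfies
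\[c\,4^{r/5}\leq\beta(\g)\leq C\,r^6\,4^{r/5}.\]
\end{theorem}
\begin{proof}
The five exceptional algebras affect only the constants, so let $\g$ be classical.

\textit{Upper bound.} Grade $A$ by the height of the weight. Let $y$ be a point with one-dimensional $T$-orbit, and take $\lambda$ as in Lemma \ref{ray}. For $\mathfrak{sl}_n$ we have
\[\hgt\lambda=\frac12\sum_i(n+1-2i)\lambda_i\leq\frac{n^2}{4}\,4^{n/5}.\]
By Proposition \ref{semistable}, some invariant of positive height at most $\tau=\frac{n^4}{16}4^{n/5}$ is non-zero at $y$. For the other classical algebras, Lemma \ref{classical} gives the same conclusion with $\tau=O(r^44^{r/5})$.

The common zeros of all invariants of positive height at most $\tau$ form a closed $T$-stable cone. If this cone were larger than the vertex, its projectivization would contain a $T$-fixed point. The cone would then contain a one-dimensional $T$-orbit, which we have just excluded.

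By Lemma \ref{skoda}, $A$ is generated in heights at most $|\Phi^+|\tau$. By \eqref{degwt}, the same bound holds for the degrees.

\textit{Lower bound.} We may assume $h=\lfloor s/5\rfloor\geq1$. Let $\lambda\in\mathbf Z^s$ consist of the $h$ segments
\[(-4)^{j-1}\cdot(-4,1,1,1,1),\qquad j=1,\dots,h,\]
followed by zeros. Since all Borel subgroups are conjugate, we may choose $B\supset T$ so that $\lambda$ is dominant.

On the five basis vectors of each segment, take a nilpotent Jordan block as follows. If the first entry of the segment is positive, the first basis vector is to be a cyclic vector. Then no proper stable subspace contains it. If the first entry is negative, the first basis vector is to span the kernel. Then every non-zero stable subspace contains it. In both cases, all stable subspaces of the block have degree at most zero.

Let $x\in\mathfrak{gl}_s$ be the direct sum of these blocks and a zero block. Outside type $A$, we regard $\mathfrak{gl}_s$ as a Levi subalgebra of $\g$. For spaces of degree zero, condition 2 of Proposition \ref{semistable} passes to duals. It also passes to direct sums, since every subspace $W\subseteq V_1\oplus V_2$ satisfies
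\[\deg W\leq\deg(W\cap V_1)+\deg(\mathrm{pr}_2W).\]
By Proposition \ref{semistable} and Lemma \ref{classical}, $x$ is $\lambda$-semi-stable.

Choose $f\in A_{k\lambda}$ with $k>0$ and $f(x)\neq0$. Write $f$ as a sum of products of weight $k\lambda$, whose factors are homogeneous weight vectors of degree at most $\beta(\g)$. One of these products is non-zero at $x$. So there is a factor $f'\in A_\nu$ with $\nu\neq0$ and $f'(x)\neq0$, such that both $\nu$ and $k\lambda-\nu$ are dominant.

Dominance forces $\nu$ to be orthogonal to every root which is orthogonal to $\lambda$. Thus $\lambda_i=\lambda_j$ implies $\nu_i=\nu_j$. Moreover, $\nu$ is trivial on the subtorus fixing $x$. So it has sum zero on each segment and vanishes outside the segments.

It follows that the $j$-th segment of $\nu$ is $c_j\cdot(-4,1,1,1,1)$, with $c_{j+1}=-4c_j$. Hence $\nu$ is a non-zero integer multiple of $\lambda$ and has an entry of absolute value at least $4^h$. The entries of a root have absolute value at most $1$, or at most $2$ in type $C$. By \eqref{degwt}, the degree of $f'$ is at least $4^h$, or at least $4^h/2$ in type $C$.
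\end{proof}

By \cite{Ko}, $K[\N]^U$ is the quotient of $K[\g]^U$ by the ideal generated by the basic $G$-invariants, whose degrees are at most the Coxeter number. Generators of $K[\N]^U$ therefore lift, together with these invariants, to generators of $K[\g]^U$. In particular, the bounds of Theorem \ref{degthm} also hold for the full algebra of covariants of the adjoint representation.

\end{document}
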